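\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\claim}[2]{\begin{equation}\mbox{\parbox{0.88\linewidth}{{\em #2}}}\label{#1}\end{equation}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title{The minimum number of $3$-colorings of a triangle-free planar graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma=\log_{9/2}3\approx 0.7304$. We prove that every triangle-free planar graph with $n$ vertices has at least
$$2^{cn^{\gamma}}$$
distinct $3$-colorings, for an absolute constant $c>0$. This matches a construction of Dvo\v{r}\'ak and Postle up to the value of $c$, and confirms their conjecture that the exponent $\gamma$ is optimal. As the main step, we show that if a planar graph becomes triangle-free after the deletion of $m$ edges, then $\Omega(m^{\log_3 2})$ of these edges can be put back so that the result is $3$-colorable. This is also best possible.
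\end{abstract}

\section{Introduction}

The study of $3$-colorings of embedded graphs begins with a theorem of Gr\"otzsch~\cite{gro}.

\begin{theorem}\label{thm-gro}
A planar graph with no triangles has a $3$-coloring.
\end{theorem}

How many colorings does this theorem guarantee? Thomassen~\cite{many} proved that planar graphs of girth at least five have exponentially many, and conjectured the same for triangle-free planar graphs. For these he obtained the bound $2^{n^{1/12}/20000}$, where $n$ is the number of vertices. Asadi, Dvo\v{r}\'ak, Postle and Thomas~\cite{adpt} improved it to $2^{\sqrt{n/212}}$, which to our knowledge has remained the best lower bound. Thomassen~\cite{short} later disproved his conjecture, and Dvo\v{r}\'ak and Postle~\cite{dp} found much stronger examples. Throughout the paper,
$$\alpha=\log_3 2\qquad\text{and}\qquad\gamma=\frac1{2-\alpha}=\log_{9/2}3.$$

\begin{theorem}[\cite{dp}]\label{thm-dp}
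For infinitely many $n$, there is a triangle-free planar graph with $n$ vertices and at most $64^{n^\gamma}$ distinct $3$-colorings.
\end{theorem}

They conjectured that this exponent is optimal. Our main result proves their conjecture.

\begin{theorem}\label{thm-main}
There is a constant $c>0$ such that every triangle-free planar graph with $n$ vertices has at least $2^{cn^\gamma}$ distinct $3$-colorings.
\end{theorem}

Thus the minimum number of $3$-colorings is $2^{\Theta(n^\gamma)}$.

Dvo\v{r}\'ak and Sereni~\cite{ds} showed that Thomassen's conjecture is equivalent to the statement that a constant fraction of any planar system of requests, each asking that two vertices get different colors, can be satisfied. They proved the statement when all requests are attached to one vertex. It fails in general, and we determine what holds in its place.

\begin{theorem}\label{thm-edges}
There is a constant $c_0>0$ with the following property. Let $G$ be a planar graph, let $R\subseteq E(G)$ be such that $G-R$ is triangle-free, and let $w$ assign non-negative weights to $R$. Then there is $R'\subseteq R$ such that $G-(R\setminus R')$ is $3$-colorable and
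$$\sum_{e\in R'}w(e)\ge c_0\Bigl(\sum_{e\in R}w(e)^{1/\alpha}\Bigr)^{\alpha}.$$
In particular, one can choose $R'$ with $|R'|\ge c_0|R|^{\alpha}$.
\end{theorem}

We prove this by removing separating $4$-cycles from the inside out. Inside an innermost such cycle, the requests are of two sorts. Those that some coloring of the cycle can prevent have a rigid form, by a theorem of Dvo\v{r}\'ak and Lidick\'y~\cite{dl}. We merge them into one request on the cycle at no loss, and this is where $\alpha$ arises. Of the remaining requests, a constant fraction can be satisfied however the cycle is colored. This is the harder part. It rests on the theorem of Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt} that the total length of the large faces of a critical graph is linear in the size of its precolored part.

Sections~\ref{sec-def} and~\ref{sec-aux} contain definitions and the known results that we use. In Section~\ref{sec-main} we state a version of Theorem~\ref{thm-edges} suited to induction and derive Theorems~\ref{thm-main} and~\ref{thm-edges} from it. This version is proved in Section~\ref{sec-proof}. Section~\ref{sec-tight} shows that Theorem~\ref{thm-edges} is tight.

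\section{Definitions}\label{sec-def}

Graphs are finite and simple unless called multigraphs. A \emph{coloring} is a proper $3$-coloring with colors in $\ZZ_3=\{1,2,3\}$. In a plane graph, a \emph{$4$-face} is an inner face bounded by a $4$-cycle, and every other inner face is \emph{big}. A cycle is \emph{quadrangulated} if all faces in its interior are $4$-faces. In that case the subgraph drawn in the closed disk that it bounds is bipartite.

A triangle-free plane graph $H$ is \emph{plain} if its outer face is bounded by a $4$-cycle $Q$, every other $4$-cycle bounds an inner face, and $H$ is neither $Q$ nor $K_{2,3}$. No two vertices of a plain graph have three common neighbors. Indeed, the outer cycle of a subgraph $K_{2,3}$ would have to be $Q$, and its other two $4$-cycles would bound faces.

A \emph{request} consists of a $4$-face $sptr$, a pair $p,r$ of its opposite vertices called the \emph{tips}, a weight $w\ge0$, and a type, which is \emph{simple} or \emph{double}. The vertices $s$ and $t$ are the \emph{poles}. A coloring \emph{splits} the request if the tips have different colors, in which case the poles have the same color. The \emph{reward} from a simple request is $w$ if it is split. The reward from a double request is $w$ if only two colors appear on its face, and $w/2$ if it is split. In all other cases the reward is $0$. Distinct requests always have distinct faces, and rewards from several requests are added. For a set $R$ of requests, $w(R)$ is its total weight and
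$$\|R\|=\Bigl(\sum_{f\in R}w(f)^{\mu}\Bigr)^{1/\mu},\qquad\text{where }\mu=1/\alpha=\log_23.$$

Let $H$ be plain with outer cycle $Q=axby$. Consider a request with tips $p,r$ and poles $a,t$, whose face meets $Q$ only in $a$. It is \emph{locked at $a$} if one of the following holds.
\begin{itemize}
\item[(L1)] Either $t$ is adjacent to $b$, or there is a quadrangulated $6$-cycle $ptrr'bp'$ with $p',r'\notin V(Q)$.
\item[(L2)] The vertex $t$ is not adjacent to $b$, and there is a quadrangulated $6$-cycle $xbyy'tx'$ with $x',y'\notin V(Q)$.
\end{itemize}
A request that is not locked at any of the four vertices of $Q$ is \emph{free}.

Let $\Gamma$ be a finite set of relations on a finite set. A \emph{$\Gamma$-system} consists of variables and constraints. Each constraint has a \emph{scope}, which is a non-empty tuple of distinct variables, and a relation from $\Gamma$ that the values on the scope must satisfy. The system is \emph{planar} if the incidence graph of variables and constraints is planar. In its \emph{primal graph}, two variables are adjacent if they lie in a common scope.

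Some constraints are \emph{marked}, and carry a second relation from $\Gamma$, their \emph{wish}. A set $S$ of marked constraints is \emph{grantable} if some solution of the system satisfies all their wishes. A \emph{certificate} for $S$ is a set of constraints that contains $S$ and cannot be satisfied together with the wishes of $S$.

\section{Auxiliary results}\label{sec-aux}

We often use the following extension of Theorem~\ref{thm-gro}; see Gimbel and Thomassen~\cite{gt}.

\begin{theorem}\label{thm-six}
Let $H$ be a triangle-free plane graph whose outer face is bounded by an induced cycle $C$ of length at most six. A coloring of $C$ extends to $H$, except possibly when $|C|=6$ and every two opposite vertices of $C$ have the same color.
\end{theorem}

A graph $K$ is \emph{critical} with respect to a proper subgraph $J$ if for every proper subgraph $K'\supseteq J$ of $K$, some coloring of $J$ extends to $K'$ but not to $K$. The next statement is a special case of \cite[Theorem 4.1]{dkt}.

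\begin{theorem}\label{thm-dkt}
There is a constant $\kappa_0$ with the following property. Let $K$ be a triangle-free graph drawn in the sphere with holes, so that the holes are bounded by disjoint cycles of $K$ of length at least five, called rings. Suppose that every $4$-cycle bounds a face and that $K$ is critical with respect to the union of the rings. Then the total length of the faces that are not disks bounded by $4$-cycles is at most $\kappa_0$ times the total length of the rings.
\end{theorem}

\begin{corollary}\label{cor-dkt}
There is a constant $\kappa_1$ with the following property. Let $H$ be plain with outer cycle $Q$, let $V(Q)\subseteq X\subseteq V(H)$, and let $\theta:X\to\ZZ_3$ be a map that does not extend to a coloring of $H$. Let $K$ be a minimal subgraph containing $Q$ and $X$ to which $\theta$ does not extend. Then at most $\kappa_1|X|$ edges of $K$ are incident with a face of $K$ that is not a $4$-face.
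\end{corollary}
\begin{proof}
Discard isolated vertices. Let $J$ consist of $Q$ and of one edge of $K$ at each vertex of $X$. Cut along $J$, so that each inner face of $J$ becomes a sphere with holes and its boundary walks become disjoint rings. Replace every ring edge by a path of length four. We obtain graphs $K_i$ whose rings have total length $O(|X|)$.

Let $e$ be an edge of $K_i$ not in a ring. A coloring of $K-e$ extending $\theta$ gives a coloring of the rings that extends to $K_i-e$ but not to $K_i$. So $K_i$ is critical or consists of its rings. A cycle of length at most four in $K_i$ uses no ring edge. Hence it comes from a $4$-cycle of $K$ other than $Q$, and bounds a face. Finally, each big face of $K$ gives a face of some $K_i$ that is at least as long and is not a disk bounded by a $4$-cycle. The claim follows from Theorem~\ref{thm-dkt}.
\end{proof}

Dvo\v{r}\'ak and Lidick\'y~\cite{dl} described all plane graphs with at most two triangles that are critical with respect to their outer $4$-cycle. They are the tents and the framed patched Havel--Thomas--Walls graphs. We need only the case that one edge lies in all triangles. The other graphs on their list have two edge-disjoint triangles.

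\begin{theorem}[\cite{dl}]\label{thm-dl}
Let $K$ be a plane graph with at most two triangles, all containing an edge $e$. Suppose that $K$ is critical with respect to a $4$-cycle $Q$ bounding its outer face. Then $K$ is obtained as follows.
\begin{enumerate}
\item Start with a $4$-cycle $Q_0=axby$ and call the pair $\{a,b\}$ active.
\item Repeat the following $m\ge0$ times. If $\{u,v\}$ is active, draw a $4$-cycle $uptr$ with new vertices $p,t,r$ inside the last $4$-cycle, add the edge $tv$, and make $\{p,r\}$ the active pair.
\item Join the final active pair by $e$.
\item Choose an independent set of vertices of degree three, not incident with $e$. Replace each of them by a quadrangulated induced $6$-cycle on which its three neighbors alternate with three new vertices.
\item Let $Q$ be a $4$-cycle in which $x$ and $y$ are opposite, and each of whose other two vertices is either new or lies on the current outer $4$-cycle.
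\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor-free}
Let $H$ be plain with outer cycle $Q$, and let $f$ be a free request. Every coloring of $Q$ extends to a coloring of $H$ that splits $f$.
\end{corollary}
\begin{proof}
Suppose not. Join the tips by an edge $e$ drawn in the face of $f$. The tips are not both on $Q$, and $H+e$ has exactly two triangles. So $H+e$ has a subgraph $K$ as in Theorem~\ref{thm-dl}.

Step 4 turns each of the $4$-cycles of steps 1 and 2 into a $4$-cycle. Since $x$ and $y$ have only two common neighbors, the first of them is $Q$. Hence $m\ge1$. If $m\ge2$, then the second of them has vertices on both sides, which is impossible in a plain graph. So $m=1$, say with $u=a$ and $v=b$.

The only candidates in step 4 are then the adjacent vertices $t$ and $b$. All $4$-faces of $K$ are faces of $H$. If $b$ is not replaced, then $f$ satisfies (L1). If $b$ is replaced, then $f$ satisfies (L2). Both contradict the assumption that $f$ is free.
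\end{proof}

Finally, we list four standard facts.
\begin{itemize}
\item[(F1)] Planar graphs have asymptotic dimension at most three~\cite{fp}. Hence there is a constant $D$ such that the vertices of any planar graph can be partitioned into clusters, forming four families, as follows. Vertices of one cluster are at distance at most $D$, and distinct clusters of one family are at distance at least six.
\item[(F2)] The primal graph of a planar $\Gamma$-system can be drawn with boundedly many crossings on each edge. Such graphs have bounded expansion~\cite{now}. So by~\cite{no1}, for every $m$ the variables can be labelled, with a number of labels bounded in terms of $\Gamma$ and $m$, so that in every connected subgraph using at most $m$ labels some label occurs exactly once.
\item[(F3)] By the planar separator theorem in the form of~\cite{fred}, for all $\Gamma$ and $\delta>0$ there is $r$ such that any $N$ constraints of a planar $\Gamma$-system can be divided into groups of size at most $r$, whose numbers of boundary variables sum to at most $\delta N$. A \emph{boundary variable} of a group is one that occurs both in it and in another group.
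\item[(F4)] A planar graph of tree-width at least $6j$ has a $j\times j$ grid minor~\cite{rst}.
\end{itemize}

\section{The main result}\label{sec-main}

Double requests arise in the induction, so we prove the following statement.

\begin{theorem}\label{thm-req}
There is a constant $0<c_0\le1$ with the following property. Let $G$ be a triangle-free plane graph whose outer face is bounded by a $4$-cycle, and let $R$ be a set of requests in $G$. Then $G$ has a coloring with reward at least $c_0\|R\|$.
\end{theorem}

Its proof occupies Section~\ref{sec-proof}. We first derive the two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm-edges}]
Replace each edge $pr\in R$ by a $4$-face $sptr$, where $s$ and $t$ are new vertices. Put on this face a simple request with tips $p,r$ and weight $w(pr)$. Draw a disjoint $4$-cycle around the resulting triangle-free graph, and apply Theorem~\ref{thm-req}.
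\end{proof}

In the next proof, the count of Kempe chains follows~\cite{ds}, and the identifications are those of the folding lemma of Klostermeyer and Zhang~\cite{kz}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We can assume that $G$ is a connected plane graph with $n\ge4$ vertices and $e$ edges. Let $2^\nu$ be its number of colorings.

Consider a coloring in which $q$ of the $4$-faces are bichromatic. The three subgraphs induced by pairs of colors have together $2n$ vertices, $e$ edges, and at least $q$ independent cycles. So one of them has at least $(2n-e+q)/3$ components. The two colors can be exchanged on each component independently, and thus
\begin{equation}\label{eq-kempe}
3\nu\ge 2n-e+q.
\end{equation}
Let $m$ be the number of faces that are not $4$-faces, including the outer one. Euler's formula gives $m\le2(2n-e)\le6\nu$.

Process the $4$-faces $v_1v_2v_3v_4$ of $G$ one at a time, maintaining a plane multigraph with no loops or triangles. If two opposite vertices of the face are already identified, do nothing. Otherwise draw a diagonal in the face and contract it. One of the two diagonals creates no triangle. For otherwise there are paths of length three from $v_1$ to $v_3$ and from $v_2$ to $v_4$; they meet by planarity, and this gives a triangle.

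Let $G'$ be the simple graph underlying the result, with $n'$ vertices and $e'$ edges. The contracted diagonals form a forest with $n-n'$ edges. The cycle space of $G'$ over $\ZZ_2$ is spanned by the images of the face boundaries of $G$, and those of $4$-faces vanish. Hence $e'-n'+1\le m$. Colorings of $G'$ lift to $G$, so the argument for \eqref{eq-kempe} gives $3\nu\ge2n'-e'\ge n'-m$. Therefore
$$n'\le9\nu,$$
and we can assume that $n'\le n/100$.

Color $G'$ by Theorem~\ref{thm-gro}. For some color $i$, at least $(n-n')/3$ of the contracted diagonals have ends of color $i$. Let $F$ be the set of their faces. For $f\in F$, let $\pi(f)$ be the image in $G'$ of the other two vertices of $f$; it has one or two elements.

The two-element sets $\pi(f)$ are edges of a planar graph on $V(G')$. To see this, draw the other diagonal in each face of $F$, and contract only the chosen diagonals of the faces outside $F$. So there are at most $3n'$ such sets. Choose a representative face for each. Let $R$ be the set of the previously contracted diagonals of the representatives. Give each of them weight equal to the number of other faces of $F$ with the same value of $\pi$.

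Let $G''$ arise from $G$ by contracting all chosen diagonals except those in $R$. It has a homomorphism to $G'$, so it is triangle-free. Since the diagonals form a forest, the elements of $R$ join distinct pairs of distinct vertices of $G''$. These pairs are non-adjacent, and $G''+R$ is planar. By Theorem~\ref{thm-edges} and H\"older's inequality, $G''$ has a coloring in which the diagonals with differently colored ends have weight at least $c_0(3n')^{\alpha-1}w(R)$.

Lift this coloring to $G$. Suppose that the diagonal of a representative $f$ has differently colored ends. Then both vertices of $\pi(f)$ have the third color, and so every other face of $F$ with the same value of $\pi$ is bichromatic. The faces of $F$ with $|\pi(f)|=1$ are bichromatic as well. By \eqref{eq-kempe},
$$3\nu\ge c_0(3n')^{\alpha-1}(|F|-3n')\ge c_0(27\nu)^{\alpha-1}\,n/4.$$
Thus $\nu^{2-\alpha}=\Omega(n)$, as required.
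\end{proof}

\section{The proof of Theorem~\ref{thm-req}}\label{sec-proof}

We first show that the locked requests of a plain graph can be merged into one request without decreasing their norm.

\begin{lemma}\label{lem-locked}
Let $H$ be plain with outer cycle $Q$, and let $L$ be a set of locked requests. There are opposite vertices $a,b$ of $Q$ such that every coloring of $Q$ giving them different colors extends to a coloring of $H$ with reward at least $\|L\|$ from $L$.
\end{lemma}
\begin{proof}
We can assume that $L\neq\emptyset$. Write $Q=axby$, where some request of $L$ is locked at $a$. Up to a permutation of colors, we must extend the coloring in which $a$ has color $1$, $b$ has color $2$, and $x,y$ have color $3$.

\medskip\noindent\emph{Case 1: some $f\in L$ satisfies (L2).} We can assume that $f$ is locked at $a$. The cycle $W=xbyy'tx'$ is induced, since $x$ and $y$ have no third common neighbor. Let $\Delta$ be the closed disk bounded by $W$. After exchanging $p$ and $r$ if necessary, the rest of the interior of $Q$ consists of the face of $f$ and the disks bounded by $Z_1=axx'tp$ and $Z_2=ayy'tr$.

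We claim that $b$ lies on no $5$-cycle. Such a cycle has two edges at $b$, both in $\Delta$. Being odd, it contains a path $P$ with ends on $W$ and otherwise outside $\Delta$, whose length has the wrong parity for the bipartition of $\Delta$. This length is two or three. If it is three, then the ends are $x$ and $y$. If it is two, then they are $x,y'$ or $y,x'$. In each case $P$ passes through $a$, $p$ or $r$, and this creates a triangle.

A lock (L1) puts all vertices of $Q$ on $5$-cycles, and a lock (L2) does so for all but the vertex opposite to its pole. So any other $\tilde f\in L$ satisfies (L2) at $a$. Its face lies inside $Z_1$, say. Its second pole $\tilde t$ differs from $t$, as $a$ and $t$ have only two common neighbors. It is adjacent to neither $a$ nor $x$, so it lies strictly inside $Z_1$. The common neighbor of $\tilde t$ and $y$ given by (L2) must then be $x'$, $t$ or $p$. None of these is adjacent to $y$. Hence $L=\{f\}$.

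In $\Delta$, give color $2$ to the class of $b$ and color $3$ to the class of $x$, and then recolor $t$ by $1$. Color $p$ and $r$ from $\{2,3\}$ so that $f$ yields its full weight. Extend into $Z_1$ and $Z_2$ by Theorem~\ref{thm-six}.

\medskip\noindent\emph{Case 2: all requests of $L$ satisfy (L1).} Then $a$ and $b$ are joined by a path of length three. A path of length three from $x$ to $y$ would meet it and create a triangle. So every request of $L$ is locked at $a$ or $b$.

Let $J$ be the union of $Q$ and all paths of length three between $a$ and $b$. It is an induced subgraph of $H$. Let $a_1,a_2,\ldots$ and $b_1,b_2,\ldots$ be the neighbors of $a$ and of $b$ on these paths, each listed from $x$ towards $y$. The two lists are disjoint, and there are no edges $a_ib_j$ and $a_kb_l$ with $i<k$ and $j>l$. Each inner face of $J$ has length four or five, or is bounded by a $6$-cycle on which $a$ and $b$ are opposite. A request locked at $a$ has tips $a_k,a_{k+1}$ for some $k$, and lies in a face of $J$ with quadrangulated boundary. The same holds for $b$.

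Let $Z$ be an independent subset of the two lists. Color $Z$ by $3$, the other vertices $a_k$ by $2$, and the other vertices $b_k$ by $1$. Inside each face of $J$ with quadrangulated boundary, color the class of $a$ by $1$ and the class of $b$ by $2$. Extend into the other faces by Theorem~\ref{thm-six}. A request of $L$ whose second pole is not in $Z$ is split if exactly one of its tips is in $Z$, and is bichromatic otherwise.

Let $f_0$ be a heaviest request of $L$. By symmetry, its tips are $a_i,a_{i+1}$. Let $b_j$ be the last neighbor of $a_i$ in the second list. Let $L_1$ consist of the requests with tips $a_k,a_{k+1}$ for $k\le i$, and those with tips $b_k,b_{k+1}$ for $k\ge j$. The set
$$\{a_1,\ldots,a_i\}\cup\{b_{j+1},b_{j+2},\ldots\}$$
is independent and contains no pole of a request in $L_1$. Choose its subset $Z$ vertex by vertex, going down from $a_i$ and up from $b_{j+1}$, so that every request of $L_1$ yields its full weight.

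Symmetrically, let $b_{j'}$ be the first neighbor of $a_{i+1}$. We can collect the full weight of the set $L_2$ of requests with tips $a_k,a_{k+1}$ for $k\ge i$, or $b_k,b_{k+1}$ for $k<j'$. Since $j'\ge j$, we have $L_1\cup L_2=L$, and $f_0$ lies in both sets.

Scale the weights so that $w(f_0)=1$, and let $1+\sigma=\max(w(L_1),w(L_2))$. Then
$$\|L\|^\mu\le1+2\sigma\min(1,\sigma)^{\mu-1}\le(1+\sigma)^\mu.$$
For $\sigma\ge1$, the last inequality follows from convexity, since $2^\mu=3$. For $0<\sigma\le1$, it says that $(u+1)^\mu-u^\mu\ge2$ for $u=1/\sigma\ge1$. This holds since the left side is increasing in $u$.
\end{proof}

We turn to free requests. The next lemma converts a linear bound on the size of obstructions into a partition. It is needed because many requests can be close to one another through vertices of high degree. Its proof adapts the folding technique of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{no3}.

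\begin{lemma}\label{lem-soft}
For all $\Gamma$ and $\kappa$ there is $k$ with the following property. Consider a planar $\Gamma$-system in which each marked constraint is grantable on its own, and every non-empty set $S$ that is not grantable has a certificate of size at most $\kappa|S|$. Then the marked constraints can be partitioned into at most $k$ grantable sets.
\end{lemma}
\begin{proof}
Take $r$ from (F3) with $\delta=1/(3\kappa)$. Let $m$ be $r$ times the largest arity in $\Gamma$, and label the primal graph $A$ as in (F2).

A \emph{pattern} is a labelled $\Gamma$-system with at most $r$ constraints, one of which is its root, and with no unused variables. A homomorphism from a pattern to our system maps variables to variables and constraints to constraints, preserving labels, scopes and relations. The \emph{kind} of a marked constraint $e$ consists of its wish and of the set of patterns having a homomorphism that maps the root to $e$. The number of kinds is bounded. We show that the marked constraints of any one kind form a grantable set.

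Otherwise, let $S$ be a minimal set of one kind that is not grantable, so $|S|\ge2$. Let $\mathcal C$ be a certificate for $S$ of size at most $\kappa|S|$. By the minimality of $S$, we can take $\mathcal C$ connected. Divide $\mathcal C$ into groups by (F3), and split the groups into their connected components. The numbers of boundary variables sum to at most $|S|/3$. So for some group $P$, the size of $S\cap P$ is more than twice its number of boundary variables. Moreover $|S\cap P|\ge2$, since a group without boundary variables is all of $\mathcal C$.

Consider the subgraph of $A$ induced by the labels used in $P$, and let $Y$ be its component containing the variables of $P$. Build a rooted tree on $Y$ as follows. Its root is a vertex whose label is unique in $Y$, and the subtrees below it are built recursively on the components left by deleting the root. Each scope contained in $Y$ lies on a path from the root. For $e\in S\cap P$, let $v_e$ be the lowest variable in the scope of $e$.

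Let $X_e$ be the largest full subtree that contains $v_e$ and no $v_{e'}$ with $e'\in S\cap P\setminus\{e\}$. If there is none, let $X_e=\emptyset$. These sets are disjoint, so we can fix $e$ such that $X_e$ contains no boundary variable of $P$. Let $y_1,\ldots,y_j$ be the path from the root to the parent of $X_e$, or to $v_e$ if $X_e=\emptyset$. Let $Y_i$ be the subtree rooted at $y_i$. There is $e'\in S\cap P\setminus\{e\}$ with $v_{e'}\in Y_j$. Since $e$ and $e'$ have the same kind, there is a homomorphism $h$ from $P$ to the system with $h(e)=e'$.

Let $X$ be the set of variables reachable from $v_e$ by paths that lie in $X_e$ and whose edges come from scopes in $P$. Let $P_0$ consist of $e$ and the constraints of $\mathcal C$ that meet $X$. Then $P_0\subseteq P$, and the variables of $P_0$ lie in $X\cup\{y_1,\ldots,y_j\}$.

We claim that $h$ fixes every $y_i$ occurring in $P_0$. There is a path from $v_e$ to $y_i$ within $Y_i$ whose edges come from scopes in $P_0$. It avoids the labels of $y_1,\ldots,y_{i-1}$. Its image under $h$ is a walk with the same labels. This walk starts in the scope of $e'$, and hence in $Y_i$. So it stays in $Y_i$, where the label of $y_i$ is unique. Thus $h(y_i)=y_i$.

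Let $\varphi$ be a solution of the system satisfying the wishes of $S\setminus\{e\}$. Change it to $\varphi\circ h$ on $X$. The new assignment agrees with $\varphi\circ h$ on all variables of $P_0$. So it satisfies $P_0$ and the wish of $e$, which is the same as the wish of $e'$. No other constraint of $\mathcal C$ and no other wish of $S$ is affected. This contradicts the choice of $\mathcal C$.
\end{proof}

Let $U$ be a set of $4$-faces of a plane graph. An edge incident with exactly one face of $U$ is a \emph{boundary edge}. We write $\beta(U)$ for the number of boundary edges, $\partial U$ for the set of their ends, and $G_U$ for the union of the cycles bounding the faces of $U$. Note that $|\partial U|\le\beta(U)$. We call $U$ \emph{connected} if it induces a connected subgraph of the dual.

\begin{lemma}\label{lem-bag}
For every $l$ there is $k$ with the following property. Let $U$ be a connected set of $4$-faces with $\beta(U)\le l$, and let $\theta$ assign colors to $\partial U$. Let $R$ be a set of requests on faces of $U$, each of which is split by some coloring of $G_U$ extending $\theta$. Then $R$ can be partitioned into at most $k$ sets, each of which is split by a single such coloring.
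\end{lemma}
\begin{proof}
Fix a coloring $\varphi$ of $G_U$ extending $\theta$. For an edge $uv$, let $\delta_\varphi(u,v)\in\{1,-1\}$ be congruent to $\varphi(v)-\varphi(u)$ modulo $3$. The sum of $\delta_\varphi$ around a $4$-face is zero. The faces of $G_U$ outside $U$ have total length at most $l$. So the sum around any cycle has absolute value at most $l$.

Define arc lengths by $\ell(u,v)=1$ if $\delta_\varphi(u,v)=-1$ and $uv$ is not a boundary edge, and $\ell(u,v)=0$ otherwise. Call $h:V(G_U)\to\ZZ$ \emph{admissible} if $h(v)\le h(u)+\ell(u,v)$ for all arcs and $h$ is divisible by $3$ on $\partial U$.

The extensions of $\theta$ are exactly the maps $\varphi+2h$ modulo $3$ with $h$ admissible. It is immediate that each such map is an extension. Conversely, if $\psi$ is an extension, then $(\delta_\psi-\delta_\varphi)/2$ sums to zero around every face of $G_U$. It is therefore the difference function of an admissible $h$. Note also that composing $h$ with a non-decreasing map $\ZZ\to\ZZ$ whose increments are $0$ or $1$ preserves the inequalities.

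Contract the strong components of the digraph of arcs of length zero, and delete loops. Call the resulting multigraph $M$. Admissible functions are constant on these components, so we view them as functions on $V(M)$.

A directed cycle of $M$ with distinct edges and of length $s$ has $s\ge1$. It lifts to a cycle of $G_U$ of the same length, on which $\delta_\varphi$ is negative at most $s+l$ times. So it has at most $2(s+l)+l\le s/\eta$ edges, where $\eta=1/(3l+2)$. Hence the lengths $\ell-\eta$ give no negative cycle in $M$. Consequently, there is a real function $g$ with $g(v)\le g(u)+\ell(u,v)-\eta$ on all arcs of $M$.

The function $\lfloor g\rfloor$ satisfies the inequalities for admissibility, and it takes at most $l$ values on $\partial U$. Compose it with a map as above that has at most two zero increments between consecutive such values, and no others, and that sends them all to multiples of $3$. This gives an admissible $h_1$. Replace $\varphi$ by $\varphi+2h_1$, keeping $M$. Then $\ell(u,v)$ becomes $\ell(u,v)+h_1(u)-h_1(v)$, and we obtain the following.
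\claim{cl-slack}{Every path of $M$ with $j$ edges has length at least $\eta j-2l-1$.}

For each $f\in R$ choose an admissible $h_f$ whose coloring splits $f$. Add a multiple of $3$ so that its values on the face of $f$ lie in $[0,6]$, and then truncate $h_f$ to $[0,6]$. There are at most $3^l$ possible restrictions of $h_f$ to $\partial U$, so we can assume that all these restrictions are equal. A request whose tips lie in one vertex of $M$ is split by every extension, and we ignore it.

Form a planar system with variables $V(M)$ and values in $\{0,\ldots,6\}$. Its constraints are the inequalities on the edges of $M$ and the fixed values on $\partial U$. For each $f\in R$, add an always satisfied constraint on its tips, whose wish is that they take the values given by $h_f$. Each wish is grantable.

Suppose that a set $S$ is not grantable. Consider the values prescribed by $S$ and on $\partial U$. Either some variable is prescribed two values, or there are prescribed variables $u,v$ with $h(v)>h(u)+\operatorname{dist}_\ell(u,v)$. For otherwise $v\mapsto\min\bigl(6,\min_u(h(u)+\operatorname{dist}_\ell(u,v))\bigr)$, with $u$ ranging over the prescribed variables, would be a solution. By \eqref{cl-slack}, a shortest path from $u$ to $v$ has boundedly many edges. So $S$ has a certificate of size $|S|+O_l(1)$, and Lemma~\ref{lem-soft} applies.
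\end{proof}

We can now treat the free requests.

\begin{lemma}\label{lem-free}
There is a constant $c_1>0$ with the following property. Let $H$ be plain with outer cycle $Q$, and let $R$ be a set of free requests. Every coloring $\tau$ of $Q$ extends to a coloring of $H$ that splits requests of total weight at least $c_1w(R)$.
\end{lemma}
\begin{proof}
Let $\lambda=2D+6$, where $D$ is as in (F1). A vertex is an \emph{anchor} if it lies on $Q$, on a big face, or on a cycle of length at most $\lambda$ with a big face in its interior. In particular, all vertices of odd cycles of length at most $\lambda$ are anchors. Designate one tip of each request. The request is \emph{remote} if this tip is at distance more than $\lambda$ from every anchor.

\claim{cl-remote}{Some extension of $\tau$ splits at least $1/24$ of the weight of the remote requests.}

By (F1) and Theorem~\ref{thm-gro}, there is an independent set $P$ of designated tips of remote requests that lies in one family of clusters and accounts for at least $1/12$ of their weight. Contract all edges incident with $P$. This does not affect $Q$.

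A loop or a triangle in the result would lift to an odd closed walk of $H$, consisting of at most three edges and of paths of length two centered in $P$. The walk visits some $p\in P$. Consecutive vertices of $P$ on it are at distance at most five, so they all lie in one cluster. Hence the ball of radius $D+2$ around $p$ is not bipartite. It then contains an odd cycle of length at most $2D+5$, and thus an anchor. This is a contradiction.

By Theorem~\ref{thm-six}, $\tau$ therefore extends to a coloring of $H-P$ in which the neighborhood of each vertex of $P$ is monochromatic. Give each vertex of $P$ one of its two available colors, independently at random. Each request with designated tip in $P$ is split with probability $1/2$. This proves \eqref{cl-remote}.

At the cost of a factor of two, we can now assume that no request is remote.

\claim{cl-near}{We can assume that every vertex of a $4$-face is within distance $\lambda+10$ of an anchor.}

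Suppose that the vertex $v_1$ of a $4$-face $v_1v_2v_3v_4$ violates this. Identify $v_1$ with $v_3$ and merge parallel edges. Since $v_1$ lies on no $5$-cycle, no triangle arises. Each new non-facial $4$-cycle comes from a $6$-cycle $C$ through $v_1$, and $C$ is quadrangulated since $v_1$ is not an anchor.

No anchor lies on $C$. No anchor lies inside $C$ either, since a short cycle through it with a big face in its interior would have to meet $C$. So all vertices on and inside $C$ are at distance more than $\lambda+6$ from the anchors. Delete the interiors of the new non-facial $4$-cycles.

The resulting graph is plain and smaller. By Theorem~\ref{thm-six}, its colorings lift to $H$. The big faces and the subgraph within distance $\lambda+6$ of the anchors are unchanged. Hence all requests survive and none becomes remote. None becomes locked, since this depends only on the subgraph within distance four of $Q$ and on which of its cycles enclose big faces. Repeating the operation proves \eqref{cl-near}.

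Next, we divide the $4$-faces into parts with small boundary, in the spirit of protrusion decompositions~\cite{meta}.

\claim{cl-part}{There is an absolute constant $l$ such that every set $U$ of $4$-faces of $H$ has a partition into sets $U_i$ with $\sum_i\beta(U_i)^2\le l\beta(U)$.}

Let $S_U$ be obtained from $G_U$ by adding, in each face of $U$, a vertex adjacent to its four vertices. We first show that $S_U$ has tree-width $O(\sqrt{\beta(U)})$. Suppose that its tree-width is at least $Cj$, for a large constant $C$. By (F4), the sphere contains $j^2$ disjoint closed disks bounded by cycles of $S_U$, each containing a vertex $v$ of $G_U$ that is separated from the outside of the disk by $2\lambda+12$ disjoint cycles of $S_U$.

By \eqref{cl-near}, the interior of such a disk contains a vertex of $Q$, a vertex of a big face, or a whole cycle separating a big face from the outer face. In each case it meets a face outside $U$. It also meets a face of $U$ incident with $v$. So the disk contains a boundary edge of $U$, and thus $j^2\le\beta(U)$.

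Assign each boundary edge to the added vertex of its face in $U$. Take a set $Z$ of $O(\sqrt{\beta(U)})$ vertices that separates $S_U$ into two sides, each carrying at most $2/3$ of these edges. Partition $U$ into $U_1$ and $U_2$ according to the sides, placing the faces with added vertex in $Z$ arbitrarily. An edge between a face of $U_1$ and a face of $U_2$ either lies on one of the latter faces or has both ends in $Z$. So there are $O(|Z|)$ such edges. Hence, if $\beta(U)$ exceeds a suitable constant $\beta_0$, then
$$\beta(U_i)\le\tfrac34\beta(U)\quad\text{and}\quad\beta(U_1)+\beta(U_2)\le\beta(U)\bigl(1+O(\beta(U)^{-1/2})\bigr).$$
Continue until every part has at most $\beta_0$ boundary edges. Along each branch of the recursion, the error terms are dominated by a geometric series. So the final parts have $O(\beta(U))$ boundary edges in total, which proves \eqref{cl-part}.

Partition all $4$-faces of $H$ into non-empty sets $B$, called \emph{bags}, so that $\sum_B\beta(B)^2$ is minimum. Minimality and \eqref{cl-part} give the following.
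\claim{cl-bags}{Every bag $B$ is connected and has $\beta(B)\le l$. Every union $U$ of bags consists of at most $l\beta(U)$ bags.}

By Corollary~\ref{cor-free}, each request is split by some extension of $\tau$. In each bag $B$ containing requests, classify them by the restriction of such an extension to $\partial B$, and apply Lemma~\ref{lem-bag} to the heaviest class. We obtain an assignment $\theta_B$ on $\partial B$ with two properties. It is the restriction of an extension of $\tau$ to $H$, and it extends to a coloring of $G_B$ that splits a constant fraction of the weight of the requests in $B$.

Form a system whose variables are the vertices of $H$ other than those of the sets $V(G_B)\setminus\partial B$. It has the following constraints.
\begin{itemize}
\item For each bag $B$, the colors on $\partial B$ extend to a coloring of $G_B$. If $B$ contains requests, this constraint is marked and its wish is $\theta_B$.
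\item For each edge incident with no $4$-face, its ends have different colors.
\item Each vertex of $Q$ has the color given by $\tau$.
\end{itemize}
The system is planar, because the bags are connected. Its solutions are the restrictions of the extensions of $\tau$, and each wish is grantable. By Lemma~\ref{lem-soft}, it remains to find a certificate of size $O(|S|)$ for each non-empty set $S$ of bags that is not grantable. Indeed, the heaviest of the resulting grantable sets then gives the required coloring.

Let $X$ be the union of $V(Q)$ and the sets $\partial B$ for $B\in S$. If $\tau$ and the wishes of $S$ disagree on some vertex, the certificate is immediate. Otherwise they define a map $\theta$ on $X$ that does not extend to $H$. Take $K$ as in Corollary~\ref{cor-dkt}. Let the certificate consist of $S$, the constraints for $V(Q)$, the bags $B$ such that $G_B$ contains an edge of $K$, and the constraints for the remaining edges of $K$. An assignment satisfying these constraints and the wishes of $S$ would extend $\theta$ to $K$. So this is a certificate.

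Let $U$ be the set of $4$-faces of $K$; they are faces of $H$. Call an edge of $K$ \emph{exposed} if it is incident with a face of $K$ outside $U$. There are $O(|S|)$ exposed edges by Corollary~\ref{cor-dkt}. They include the boundary edges of $U$ and the edges of $K$ that lie on no $4$-face of $H$.

Consider a bag $B\not\subseteq U$ such that $G_B$ contains an edge of $K$. If $B\cap U=\emptyset$, then this edge is exposed. Otherwise $G_B$ contains a boundary edge of $U$, since $B$ is connected. So there are $O(|S|)$ such bags. It follows that the union $U'$ of the bags contained in $U$ has $\beta(U')=O(|S|)$. By \eqref{cl-bags}, it consists of $O(|S|)$ bags. The certificate therefore has size $O(|S|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-req}]
Let $C=\max(4,2/c_1)$ and $c_0=1/(C+2)$. We use induction on $|V(G)|$. If $G$ is a $4$-cycle, then there is at most one request, and its full weight can be collected.

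Otherwise, choose a $4$-cycle $Q$ that does not bound an inner face and has minimal interior. Let $H$ be the subgraph drawn in the closed disk bounded by $Q$, and let $R_H$ be the set of requests in $H$. Then $H$ is plain or $K_{2,3}$. For a coloring $\tau$ of $Q$, let $\operatorname{val}(\tau)$ be the maximum reward from $R_H$ over the extensions of $\tau$ to $H$. Let $z_0=\min_\tau\operatorname{val}(\tau)$.

\claim{cl-merge}{There are $L\subseteq R_H$ with $w(R_H\setminus L)\le Cz_0$, and a request $\varrho$ on the disk bounded by $Q$ of weight $W\ge\|L\|$, such that the reward from $\varrho$ under any coloring $\tau$ of $Q$ is at most $\operatorname{val}(\tau)$.}

If $H$ is plain, let $L$ be the set of locked requests. A split request yields at least half of its weight. So \eqref{cl-merge} follows from Lemmas~\ref{lem-locked} and~\ref{lem-free}, with $\varrho$ simple.

Suppose that $H$ consists of $Q=axby$ and a common neighbor $z$ of $x$ and $y$. Choose $\tau$ with $\operatorname{val}(\tau)=z_0$, and let $L$ consist of the requests that yield nothing in any extension of $\tau$. Each other request has weight at most $2z_0$, and there are at most two of them. Let $W=w(L)$.

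If $\tau(x)=\tau(y)$, then all requests of $L$ with positive weight are simple with tips $x,y$. We let $\varrho$ be simple with the same tips.

If $\tau(x)\neq\tau(y)$, then no request of $L$ with positive weight has tips $x,y$, and we let $\varrho$ have tips $a,b$. Consider a coloring of $Q$ in which $x$ and $y$ agree. We can color $z$ so that the heaviest request of $L$ yields its full weight. Suppose that $L$ has two requests of positive weight. If their types differ, both yield their full weight when $a$ and $b$ have different colors. If their types agree, both do so when $a$ and $b$ have the same color. We let $\varrho$ be double in this last case, and simple in all others. This proves \eqref{cl-merge}.

Delete the interior of $Q$, and replace $R_H$ by $\varrho$ with its weight lowered to $\max(W-2z_0,0)$. Let $R'$ be the new set of requests. For every $\tau$, the value $\operatorname{val}(\tau)$ is at least $z_0$ and at least the original reward from $\varrho$. Since that reward is $0$, $W/2$ or $W$, it follows that $\operatorname{val}(\tau)$ is at least $z_0$ plus the new reward from $\varrho$. By the triangle inequality for the norm,
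$$\|R'\|\ge\|R\|-w(R_H\setminus L)-2z_0\ge\|R\|-(C+2)z_0.$$
By the induction hypothesis, $G$ has a coloring with reward at least $z_0+c_0\|R'\|\ge c_0\|R\|$.
\end{proof}

\section{The exponent in Theorem~\ref{thm-edges}}\label{sec-tight}

The recursion behind Theorem~\ref{thm-dp} also shows that $\alpha$ cannot be increased. We recall it for completeness.

Start with a single edge $uv\in R$. In one round, replace every edge $uv\in R$ by a new path $v_1\ldots v_5$, with $u$ adjacent to $v_1,v_3,v_5$ and $v$ adjacent to $v_2,v_4$. Add the edges $v_1v_3$, $v_2v_4$ and $v_3v_5$ to $R$. The graph $G$ stays planar and $G-R$ stays triangle-free.

Consider a coloring of $G-R$. If $u$ and $v$ have the same color, then the path is $2$-colored, and none of the three new edges is properly colored. In any case, at most two of them are properly colored. For if $v_3$ differs from both $v_1$ and $v_5$, then $v_2$ and $v_4$ both have the color of $u$. After $j$ rounds we thus have $|R|=3^j$, and every coloring of $G-R$ colors at most $2^j=|R|^\alpha$ edges of $R$ properly.

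\end{document}
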